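\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{myclaim}{Claim}
\newtheorem{observation}{Observation}[section]

\newcommand{\I}{\mathcal{I}}
\newcommand{\eps}{\varepsilon}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\ik}{\textsc{IK}}
\newcommand{\iik}{\textsc{IIK}}
\newcommand{\maxk}{\textsc{max-K}}
\newcommand{\qedd}{\hfill $\blacksquare$}

\title{A simple PTAS for the \\ Time-Invariant Incremental Knapsack problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Time-Invariant Incremental Knapsack problem (\iik), a knapsack of growing
capacity is filled over $T$ periods, and a packed item stays packed and earns its
profit in every period. Faenza and Malinovi\'c obtained a PTAS for \iik\ by rounding
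a disjunctive linear relaxation. We give a short combinatorial proof of their
theorem, with a better running time. Gluing items of equal profit in pairs leaves
$O(1/\eps^2)$ items of each profit, and then the plain dynamic program over sets of
items runs in polynomial time. The same gluing gives an efficient PTAS when the
periods have arbitrary discounts.
\end{abstract}

\section{Introduction}

\emph{Maximum Knapsack} (\maxk) asks for a most profitable set of items that fits in
a given capacity, and it has an FPTAS \cite{IK75}. When a budget accumulates over the
years and investments cannot be undone, one needs a sequence of nested solutions
instead of a single one. This is modeled by \emph{Time-Invariant Incremental
Knapsack} (\iik). An instance $\I$ consists of $n$ items with profits $p_i>0$ and
weights $w_i>0$, and of capacities $0<b_1\le\dots\le b_T$. A \emph{solution} is a
chain of item sets
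\[
S_1\subseteq S_2\subseteq\dots\subseteq S_T
\qquad\text{with}\qquad w(S_t)\le b_t \quad \forall t\in[T].
\]
Its \emph{value} is $\sum_{t\in[T]}p(S_t)$, and $\opt(\I)$ is the largest value. In
the more general \emph{Incremental Knapsack} problem (\ik), the input also contains
discounts $\Delta_t\ge0$, and the value is $\sum_{t\in[T]}\Delta_t\,p(S_t)$.

\medskip

\noindent\textbf{Previous work on \iik.}
Bienstock, Sethuraman and Ye \cite{BSY13} proved that \iik\ is strongly NP-hard, and
gave a PTAS for the case in which $T$ grows slowly with $n$. Della Croce, Pferschy
and Scatamacchia \cite{DPS18} gave a PTAS for \ik\ with constant $T$. The first PTAS
for \iik\ with arbitrary $T$ is due to Faenza and Malinovi\'c
\cite[Theorem~1]{FM17}. It runs in time $O(T^{h(\eps)}\cdot n f_{LP}(n))$, where $h$
depends only on $\eps$ and $f_{LP}(n)$ is the time for solving a linear program with
$O(n)$ variables and constraints. Their algorithm enumerates ``stairways'' in a grid
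of times and profits, together with item counts along each stairway. It solves a
linear program for every guess, and rounds it after a study of its fractional
entries. Later, Aouad and Segev \cite{AS20} found a PTAS for all of \ik, with running
time $n^{\tilde O(1/\eps^3)}|\I|^{O(1)}$. They start from a dynamic program with
superpolynomially many states, and shrink it by rounding the states to a structured
family. For general discounts they add a decomposition into clusters of periods.

\medskip

\noindent\textbf{Our contributions.}
We prove the theorem of Faenza and Malinovi\'c in the following stronger form.

\begin{theorem}\label{thr:main}
Given $\eps\in(0,1)$ and an instance $\I$ of \iik\ with $n$ items and $T\ge2$ times,
one can compute a solution of value at least $(1-\eps)\opt(\I)$ in time
\[
O(n\log n)+(T/\eps)^{O(\eps^{-1}\log(2/\eps))}.
\]
This is $O(n\log n+T^{h(\eps)})$ for a function $h$ of $\eps$ alone. In particular,
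\iik\ has a PTAS.
\end{theorem}

As $f_{LP}(n)=\Omega(n)$, this implies \cite[Theorem~1]{FM17}. The whole proof is in
Section~\ref{sec:ptas} and relies on no outside result. It needs no linear program,
no guessing, no rounding of times, and no rounding of states.
Section~\ref{sec:ext}, which is not used for Theorem~\ref{thr:main}, derives from the
same reduction an \emph{efficient} PTAS for \ik, that is, one whose degree does not
depend on $\eps$. To our knowledge, none was known even for \iik.

\medskip

\noindent\textbf{Related work on other knapsack problems.}
Our ingredients have precedents. Rounding profits and using the lightest items of
each profit first is standard, see \cite{MH06,FM17,AS20}, and recursion
\eqref{eq:dp} below is essentially the exact dynamic program from which \cite{AS20}
starts. Pairing objects of equal denomination in sorted order, and promoting each
pair to twice that denomination, is the \emph{package-merge} step of Larmore and
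Hirschberg \cite{LH90}. Berndt et al.\ \cite{BDJR21} use a grid like our $G$ in
makespan scheduling, so that two jobs can be treated as one. Schemes for \maxk\ glue
items of tiny profit into larger ones, see e.g.\ \cite{CLMZ23}. The new point here is
to exempt the lightest items of each profit from the pairing, which makes the loss
small at all times simultaneously.

\medskip

\noindent\textbf{The basic techniques.}
In \maxk, an item is small if its profit is a tiny fraction of the optimum, and
gluing small items costs little. In \iik\ the packed profit changes with time, so an
item can be large at one time and small at another. We therefore judge an item by its
rank. Suppose that items of equal profit are inserted from lightest to heaviest. An
item that comes after $L$ others of its profit then accounts for less than $1/L$ of
the packed profit \emph{whenever it is packed}. Such items can be glued in advance,
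without looking at the capacities.

\medskip

\noindent\textbf{An overview of the algorithm}:
\begin{enumerate}[(i)]
\item \emph{Pairing.} Round the profits to a set that is closed under doubling. From
the lowest profit upwards, keep the $L=O(1/\eps^2)$ lightest items of each profit and
glue the others in pairs. See Section~\ref{sec:reduction}.
\item \emph{Dynamic programming.} Drop the items of negligible profit. For fixed
$\eps$, only $O(\log T)$ items remain, so there are $T^{O(1)}$ sets of items and we
can optimize exactly. See Section~\ref{sec:dp}.
\end{enumerate}

\noindent\textbf{Conventions.} Logarithms are in base $2$. Running times count
arithmetic operations, including the rounding of a number to a grid; on rational
input all numbers have polynomial length. A solution is output as a list of insertion
times.

\section{A PTAS for IIK}\label{sec:ptas}

Fix an integer $m\ge2$, to be chosen of order $1/\eps$, and let
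\[
L:=2m^2,\qquad
G:=\{a\cdot 2^e:\ a\in\{m,\dots,2m-1\},\ e\in\mathbb{Z}\}.
\]
The set $G$ is closed under doubling, and each interval $(x,2x]$ with $x>0$ contains
exactly $m$ of its elements. Hence
\begin{equation}\label{eq:geom}
\sum_{g\in G,\ g\le x} g\ \le\ m\Big(x+\frac x2+\frac x4+\cdots\Big)\ =\ 2mx\ =\ \frac{Lx}{m}.
\end{equation}
Rounding a profit down to $G$ loses at most a $1/m$ fraction of it, since a number in
$[m2^e,2m2^e)$ decreases by less than $2^e$.

\subsection{Reducing IIK to sparse instances}\label{sec:reduction}

The \emph{class} $g$ consists of the items of profit $g$, listed by non-decreasing
weight with ties broken in a fixed way. A set of items is \emph{canonical} if it
meets each class in an initial segment.

\begin{observation}\label{obs:canonical}
Every solution can be turned into one made of canonical sets, with the same profit at
every time.
\end{observation}

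\begin{proof}
If $S_t$ has $c$ items from a class, replace them by the first $c$ items of that
class. The weight does not increase. The sets stay nested because $c$ is
non-decreasing in $t$.
\end{proof}

We call an instance \emph{sparse} if all its profits lie in $G$ and every class has
at most $L$ items.

\begin{theorem}\label{thr:sparse}
From any instance $\I$ one can compute, in time $O(n\log n)$, a sparse instance $\I'$
with the same capacities, at most $n$ items, and profits $p'$, such that:
\begin{enumerate}[(a)]
\item any solution $(S'_t)$ of $\I'$ can be converted in time $O(n)$ into a solution
$(S_t)$ of $\I$ with $p(S_t)\ge p'(S'_t)$ for all $t$;
\item for any solution $(S_t)$ of $\I$ there is a solution $(S'_t)$ of $\I'$ with
$p'(S'_t)\ge(1-\frac1m)^2\,p(S_t)$ for all $t$.
\end{enumerate}
\end{theorem}

\begin{proof}
Round all profits down to $G$. Then, while some class has more than $L$ items, apply
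the following step to the smallest such $g$.

\begin{quote}
\textbf{Pairing step.} Let $i_1,\dots,i_r$ be class $g$. Keep $i_1,\dots,i_L$.
Replace each of the pairs $\{i_{L+1},i_{L+2}\},\{i_{L+3},i_{L+4}\},\dots$ by a single
item, whose profit is $2g$ and whose weight is that of the pair. If $r-L$ is odd,
delete $i_r$.
\end{quote}

A step reduces the number of items and adds items only to the higher class $2g\in G$.
So each $g$ is treated at most once, and the process ends with a sparse instance
$\I'$. Fewer than $n$ items are ever created, so a priority queue ordered by profit
and then by weight implements the process in time $O(n\log n)$. The items of $\I'$
stand for disjoint sets of original items, with the same weight and at least the same
profit. Ungluing them proves (a).

For (b), we carry the solution along the process. Let $P_t\ge(1-\frac1m)p(S_t)$ be
its profit at time $t$ after the rounding. Before the step at $g$, make the solution
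canonical by Observation~\ref{obs:canonical}. At time $t$ it now holds
$i_1,\dots,i_{c}$ from class $g$, for some $c=c(t)$. If $c-L$ is positive and odd,
remove $i_c$ from the set of time $t$. The new count is a non-decreasing function of
$c$, so the sets stay nested. None of them splits a pair or contains a deleted item.
They therefore form a solution of the instance obtained by the step.

Now fix $t$. The profit at time $t$ never rises above $P_t$. The step at $g$ lowers
it by at most $g$, and does so only if more than $L$ items of profit $g$ are packed
at time $t$, which forces $g\le P_t/L$. By \eqref{eq:geom}, all steps together lose
at most
\[
\sum_{g\in G,\ g\le P_t/L} g\ \le\ \frac{P_t}{m}. \qedhere
\]
\end{proof}

\subsection{Solving sparse instances}\label{sec:dp}

In a sparse instance, \eqref{eq:geom} gives, for every $x>0$,
\begin{equation}\label{eq:tail}
\sum_{i:\ p_i\le x/L^2}p_i\ \le\ L\cdot\frac Lm\cdot\frac{x}{L^2}\ =\ \frac xm .
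\end{equation}

\begin{theorem}\label{thr:dp}
For a sparse instance of \iik, a solution of value at least $(1-\frac1m)\opt$ can be
computed in time $O(n\log n)+(mT)^{O(m\log m)}$.
\end{theorem}

\begin{proof}
Delete the items heavier than $b_T$; we may assume that some item is left. Let $q$ be
the largest remaining profit. Then $\opt\ge q$, as an item of profit $q$ can be
inserted at time $T$. Delete also the items of profit at most $q/(L^2T)$. By
\eqref{eq:tail} their total profit is at most $q/(mT)$, so over the $T$ times we lose
at most $q/m\le\opt/m$.

The remaining profits lie in $(q/(L^2T),q]$, so there are at most
$K:=m\lceil\log(L^2T)\rceil$ classes. The number of canonical sets is thus at most
\[
M:=(L+1)^K=(mT)^{O(m\log m)}.
\]
By Observation~\ref{obs:canonical} it suffices to optimize over chains of canonical
sets. For canonical $S$, let $F_t(S)$ be the largest value of such a chain for the
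first $t$ times that ends with $S_t=S$, and let $F_0\equiv0$. Then $F_t(S)=-\infty$
if $w(S)>b_t$, and otherwise
\begin{equation}\label{eq:dp}
F_t(S)=p(S)+\max\{F_{t-1}(R):\ R\subseteq S,\ R\text{ canonical}\}.
\end{equation}
Once the classes are sorted, this computes $\max_S F_T(S)$, and a chain attaining it,
in time $O(TM^2KL)=(mT)^{O(m\log m)}$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thr:main}.}
Let $m:=\lceil3/\eps\rceil$. Compute $\I'$ by Theorem~\ref{thr:sparse}, apply
Theorem~\ref{thr:dp} to it, and unglue the result. The value obtained is at least
\[
(1-\tfrac1m)\,\opt(\I')\ \ge\ (1-\tfrac1m)^3\,\opt(\I)\ \ge\ (1-\eps)\,\opt(\I).
\]
The running time is $O(n\log n)+(mT)^{O(m\log m)}$, as claimed. Since $T\ge2$, we
have $m\le T^{\log m}$, so the second term is at most $T^{h(\eps)}$ with
$h(\eps)=O(m\log^2m)$. \qedd

\section{Generalizations}\label{sec:ext}

Theorem~\ref{thr:sparse} holds time by time, so it applies to \ik\ with any
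discounts. A more careful dynamic program on the sparse instance gives the following.

\begin{theorem}\label{thr:ik}
Given $\eps\in(0,1)$ and an instance of \ik\ with $n$ items and $T\ge2$ times, one
can compute a solution of value at least $(1-\eps)\opt$ in time
$O(T)+2^{O(\eps^{-1}\log^2(2/\eps))}\,n^{O(1)}\log T$.
\end{theorem}

We view solutions as sequences and keep a lightest sequence for each state, as
Faenza, Segev and Zhang \cite{FSZ20} do for a more general problem. Values are scaled
as in \cite{IK75}. Sparsity is what keeps the number of states small.

Fix a sparse instance of \ik. Let $\varphi(W):=\sum_{t:\,b_t\ge W}\Delta_t$. This
function is non-increasing, and can be evaluated in time $O(\log T)$ after $O(T)$
preprocessing. For a sequence $\sigma=(i_1,\dots,i_r)$ of distinct items, let
\[
\gamma_j:=p_{i_j}\,\varphi(w_{i_1}+\dots+w_{i_j}),\qquad
v(\sigma):=\gamma_1+\dots+\gamma_r .
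\]
Packing at each time the longest initial segment of $\sigma$ that fits gives a
solution of value $v(\sigma)$. Conversely, if $\sigma$ lists the items of a solution
in order of insertion, then $v(\sigma)$ is at least the value of that solution.

Let $q(\sigma)$ be the largest profit in $\sigma$, or $0$ if $\sigma$ is empty. An
item $i$ is \emph{available} after $\sigma$ if $p_i>q(\sigma)/L^2$ and $i$ is the
first item of its class that is not in $\sigma$. A sequence is \emph{regular} if each
of its items is available after the items that precede it.

\begin{myclaim}\label{cl:regular}
Some regular sequence $\sigma$ has $v(\sigma)\ge(1-\frac1m)\opt$.
\end{myclaim}

\begin{proof}
Take an optimal solution $(S_t)$ made of canonical sets. List its items in order of
insertion, respecting the order within each class. Delete every item $i$ that is
preceded in this list by an item of profit at least $L^2p_i$. When an item is
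deleted, so are all later items of its class. Hence the remaining sequence is
regular. A deleted item of $S_t$ has all its predecessors in $S_t$, so its profit is
at most $p(S_t)/L^2$. By \eqref{eq:tail}, each $S_t$ loses at most $p(S_t)/m$.
\end{proof}

The \emph{signature} of a regular sequence $\sigma$ is the set of its items of profit
greater than $q(\sigma)/L^2$. It determines $q(\sigma)$, the items that are available
after $\sigma$, and the signature obtained by appending any one of them. A signature
is specified by $q(\sigma)$ and by a count in $\{0,\dots,L\}$ for each of at most
$m\lceil2\log L\rceil$ classes. So there are at most $n\,2^{O(m\log^2m)}$ signatures.

Let $V:=\max_i p_i\varphi(w_i)$. Then $V\le\opt$ and $\gamma_j\le V$ always, and we
may assume $V>0$. Put $u:=V/(mn)$ and define the \emph{score}
$s(\sigma):=\sum_j\lfloor\gamma_j/u\rfloor$. It lies in $\{0,\dots,mn^2\}$, and
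\begin{equation}\label{eq:score}
v(\sigma)-\opt/m\ \le\ u\,s(\sigma)\ \le\ v(\sigma).
\end{equation}
Let $\mathcal{R}_0$ contain only the empty sequence. For $r=1,\dots,n$, form
$\mathcal{R}_r$ as follows: extend each sequence of $\mathcal{R}_{r-1}$ by each
available item, and keep one extension of least total weight for every pair
(signature, score) that occurs.

\begin{myclaim}\label{cl:dominate}
For every regular sequence $\sigma$ of length $r$, some sequence in $\mathcal{R}_r$
has the same signature, no larger weight, and no smaller score.
\end{myclaim}

\begin{proof}
This is clear for $r=0$. Let $\sigma=(\tau,i)$, and let $\tau'\in\mathcal{R}_{r-1}$
be given by induction for $\tau$. Then $i$ is available after $\tau'$, and
$(\tau',i)$ has the signature of $\sigma$ and no larger weight. Its score is no
smaller, because $\varphi$ is non-increasing. The sequence kept for the signature and
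score of $(\tau',i)$ is no heavier than $(\tau',i)$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thr:ik}.}
Let $m:=\lceil4/\eps\rceil$ and pass to the sparse instance $\I'$ of
Theorem~\ref{thr:sparse}. Take a sequence of highest score in
$\mathcal{R}_0\cup\dots\cup\mathcal{R}_n$. By Claims~\ref{cl:regular}
and~\ref{cl:dominate} and by \eqref{eq:score}, it gives a solution of value at least
$(1-\frac2m)\opt(\I')$. After ungluing, the approximation ratio is at least
$(1-\frac2m)(1-\frac1m)^2\ge1-\eps$. There are $n$ rounds. Each makes at most $n$
extensions of each of at most $n^3\,2^{O(m\log^2m)}$ sequences, and an extension
takes time $(mn)^{O(1)}\log T$. \qedd

\medskip

For \iik, the two sections combine into a nearly linear running time.

\begin{corollary}
A $(1-\eps)$-approximate solution of \iik\ can be computed in time
$O(n\log n+T)+2^{O(\eps^{-1}\log^2(2/\eps))}$.
\end{corollary}

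\begin{proof}
Let $m:=\lceil5/\eps\rceil$. Apply Theorem~\ref{thr:sparse}, and delete items as in
the proof of Theorem~\ref{thr:dp}. This leaves a sparse instance with at most
$KL=O(m^3\log(mT))$ items. The dynamic program of this section then takes time
$O(T)+2^{O(m\log^2m)}(\log T)^{O(1)}$, which is $O(T)+2^{O(m\log^2m)}$ because
$xy\le x^2+y^2$. The ratio is at least $(1-\frac1m)^3(1-\frac2m)\ge1-\eps$.
\end{proof}

\end{document}
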